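\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\rord}{\rho_{<}}
\newcommand{\ppal}{\pi_{\textup{pal}}}
\newcommand{\puni}{\pi_{\textup{uni}}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{A short proof that palettes determine\\ relative Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

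\begin{abstract}
Brada\v{c}, Gishboliner, Illingworth, Janzer, Ranganathan, Versteegen, and Williams proved that the relative Tur\'an density of every ordered graph is given by palette constructions. Their proof uses the regularity lemma, an iterated density increment argument, and the hypergraph Ramsey theorem.

We give a short, self-contained proof that uses only averaging, one variance computation, and the pigeonhole principle. The palette is read off from randomly chosen representatives of neighbourhood classes. The same argument recovers their result that the relative and uniform Tur\'an densities coincide.
\end{abstract}

\section{Introduction}

How many edges of a host graph can be kept if all copies of a fixed graph $F$ must be destroyed? For unordered graphs, the proportion that can be guaranteed in every host is the Tur\'an density of $F$, so no host is worse than a large clique.

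This changes for \emph{ordered graphs}, where vertex sets are linearly ordered and copies must respect the order. Throughout, $F$ is an ordered graph with at least one edge. Its \emph{relative Tur\'an density} is
\[
\rord(F)\coloneqq\inf_G\,\max\biggl\{\frac{e(G')}{e(G)} : G'\subseteq G,\ G'\text{ is $F$-free}\biggr\},
\]
where $G$ ranges over ordered graphs with at least one edge. Reiher, R\"odl, Sales, and Schacht~\cite{RRSS} introduced this parameter. Extending work of Arman, R\"odl, and Sales~\cite{ARS}, they showed that for monotone paths it is only half of the value for complete hosts, which had been determined by Pach and Tardos~\cite{PT}. Further cases were studied by King et al.~\cite{KLOPWX} and Chen~\cite{Chen}.

The general answer is expressed in terms of finite loopless digraphs. We write $A(D)$ for the arc set of such a digraph $D$, which may contain both $(a,b)$ and $(b,a)$. Say that $F$ is \emph{embeddable} into $D$ if some map $\psi\colon V(F)\to V(D)$, not necessarily injective, satisfies $(\psi(u),\psi(v))\in A(D)$ for all edges $uv$ of $F$ with $u<v$. Otherwise $D$ is a \emph{palette} for $F$. The \emph{Lagrangian} $\cL(D)$ is the maximum of $\sum_{(a,b)\in A(D)}x_ax_b$ over probability vectors $\boldsymbol{x}$ on $V(D)$. The uniform vector shows that $\cL(D)\ge\abs{A(D)}/\abs{V(D)}^2$.

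\begin{definition}[palette density]
Let $\ppal(F)$ be the supremum of $\cL(D)$ over all palettes $D$ for $F$.
\end{definition}

We recall why $\rord(F)\ge\ppal(F)$. Given a palette $D$, colour the vertices of a host $G$ independently according to a vector attaining $\cL(D)$. Keep an edge $uv$ with $u<v$ when the colours of $u$ and $v$, in this order, form an arc. The colouring embeds the surviving graph into $D$, so that graph is $F$-free, and its expected number of edges is $\cL(D)e(G)$. Brada\v{c}, Gishboliner, Illingworth, Janzer, Ranganathan, Versteegen, and Williams~\cite{BGIJRVW} proved that this bound is always tight.

\begin{theorem}[palette theorem~\cite{BGIJRVW}]\label{thm:main}
Every ordered graph $F$ satisfies $\rord(F)=\ppal(F)$.
\end{theorem}

Their proof has three stages. The regularity lemma reduces the problem from a quasirandom host to graphs on $\{0,1\}^d$ that are dense at many scales. An iterated homogeneity and density increment argument then finds a subgraph that is dense between any two long intervals. Finally, a palette is extracted by a method of Lamaison~\cite{Lam}, using Hoeffding's inequality and repeated applications of the hypergraph Ramsey theorem. The purpose of this note is to prove Theorem~\ref{thm:main} directly, without any of these tools.

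\subsection{Weighted hosts and uniform Tur\'an density}

A \emph{weighting} on $[n]$ assigns a non-negative rational number $w(xy)$ to each unordered pair of distinct elements of $[n]$, with total $1$. For a graph $H$ on $[n]$, let $w(H)$ be the total weight of its edges. We will deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}[weighted palette theorem]\label{thm:weighted}
For every ordered graph $F$ and $\eps>0$, there are an integer $n$ and a weighting $w$ on $[n]$ such that $w(H)\le\ppal(F)+\eps$ for every $F$-free graph $H$ on $[n]$.
\end{theorem}

A second result of~\cite{BGIJRVW} also follows quickly. For disjoint non-empty vertex sets $X$ and $Y$, put $d(X,Y)\coloneqq e(X,Y)/(\abs{X}\abs{Y})$.

\begin{definition}[uniform Tur\'an density]
An ordered graph on $N$ vertices is \emph{$(\alpha,\delta)$-interval-dense} if any two disjoint intervals $I,J$ of size at least $\delta N$ have $d(I,J)\ge\alpha$. Let $\puni(F)$ be the infimum of those $\alpha$ such that, for some $\delta>0$, all sufficiently large $(\alpha,\delta)$-interval-dense graphs contain $F$.
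\end{definition}

\begin{theorem}[\cite{BGIJRVW}]\label{thm:uniform}
Every ordered graph $F$ satisfies $\puni(F)=\ppal(F)$.
\end{theorem}

It is also shown in~\cite{BGIJRVW} that one particular family of hosts, $R(m,d)$, is asymptotically optimal for all $F$. We use different hosts and do not reprove that statement.

\paragraph{Paper and proof organisation.}
In \S\ref{sec:reduction} we turn weighted hosts into unweighted ones. In \S\ref{sec:intervals} we construct the random intervals $V_1<\dots<V_m<Z$ that define our weighting. Theorem~\ref{thm:weighted} is proved in \S\ref{sec:palette}, which completes the proof of Theorem~\ref{thm:main}, and Theorem~\ref{thm:uniform} is deduced in \S\ref{sec:uniform}.

The main idea is in \S\ref{sec:palette}. Random vertices $z_1,\dots,z_s\in Z$ serve as the colours of a palette. In each $V_i$ in turn, we choose for each $z_a$ a random representative that no previously chosen representative can distinguish from $z_a$. The pattern of edges from the representatives in $V_i$ to those in a later $V_j$ is then the same for all $j>i$. Any pattern that occurs for $\abs{V(F)}$ values of $i$ must be a palette. Moreover, each representative is almost uniform in its interval, so almost no density is lost.

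Several ingredients have precedents. Hosts with edges spread over many scales appear in~\cite{ARS,RRSS,BGIJRVW}, and averaging over transversals of a blow-up appears in~\cite{RRSS}. The variance computation in \S\ref{sec:intervals} is essentially the local repetition lemma of Feige, Koren, and Tennenholtz~\cite{FKT}, and a related martingale argument is used in~\cite{BGIJRVW}. Obtaining a palette from tuples joined in a common pattern is the last step of~\cite{BGIJRVW}, which follows~\cite{Lam}. Our way of finding such tuples is a randomised form of the end-homogeneous sequences of Erd\H{o}s and Rado~\cite{ER}. Partitioning by adjacency to random vertices is also familiar from regularity theory (see, for example,~\cite{Ish}).

\section{Reduction to weighted hosts}\label{sec:reduction}

This section shows that Theorem~\ref{thm:weighted} implies Theorem~\ref{thm:main}. We use a product construction in which a random transversal samples the edges exactly according to $w$.

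\begin{lemma}[removing weights]\label{lem:weights}
Let $w$ be a weighting on $[n]$ such that $w(H)\le\alpha$ for every $F$-free graph $H$ on $[n]$. Then $\rord(F)\le\alpha$.
\end{lemma}

\begin{proof}
Let $E$ be the set of pairs of positive weight. Choose a positive integer $M$ such that $c_{xy}\coloneqq M/w(xy)$ is an integer for all $xy\in E$, and put $Q\coloneqq\prod_{xy\in E}[c_{xy}]$. Let $G$ have vertex set $[n]\times Q$, ordered by first coordinate with ties broken arbitrarily. Join $(x,p)$ to $(y,p')$ when $xy\in E$ and $p_{xy}=p'_{xy}$, and say that this edge \emph{lies over} $xy$. There are $\abs{Q}^2/c_{xy}=w(xy)\abs{Q}^2/M$ edges over $xy$, so they form a $w(xy)$-proportion of all edges of $G$.

Choose $p^1,\dots,p^n\in Q$ uniformly at random subject to $p^x_{xy}=p^y_{xy}$ for every $xy\in E$. These constraints involve disjoint pairs of coordinates, and the only one linking $p^x$ with $p^y$ is the one for $xy$. Hence, for each $xy\in E$, the pair $(x,p^x)(y,p^y)$ is a uniformly random edge over $xy$.

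Now let $G'\subseteq G$ be $F$-free, and let $H$ be the graph on $[n]$ whose edges are the pairs $xy$ with $(x,p^x)(y,p^y)\in E(G')$. The map $x\mapsto(x,p^x)$ is increasing, so $H$ is $F$-free. Therefore
\[
\alpha\ge\bE\,w(H)=\sum_{xy\in E}w(xy)\cdot\frac{\#\{\text{edges of $G'$ over $xy$}\}}{w(xy)\,e(G)}=\frac{e(G')}{e(G)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:weighted}]
By Theorem~\ref{thm:weighted} and Lemma~\ref{lem:weights}, we have $\rord(F)\le\ppal(F)+\eps$ for every $\eps>0$. The lower bound was shown in the introduction.
\end{proof}

\section{Random intervals}\label{sec:intervals}

Here we construct random intervals $V_1<\dots<V_m<Z$ such that $V_i$ and $Z$ look alike to any function chosen with knowledge of $V_1,\dots,V_{i-1}$ only. For a function $g$ and a non-empty set $S$, we write $g(S)$ for the \emph{average} of $g$ on $S$.

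\begin{lemma}[indistinguishable intervals]\label{lem:intervals}
For every integer $m\ge0$ and every $\delta>0$, there are an integer $n$ and a random sequence $V_1<\dots<V_m<Z$ of non-empty intervals of $[n]$, taking each value with rational probability, such that for all $i\in[m]$ and all $g\colon[n]\to[0,1]$,
\begin{equation}\label{eq:alike}
\bE\Bigl[\,\abs{g(V_i)-g(Z)}\Bigm|V_1,\dots,V_{i-1}\Bigr]\le\delta.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $m$, taking $n=1$ and $Z=\{1\}$ when $m=0$. For $m\ge1$, take the random sequence for $m-1$ and $\delta$ and shift it one place to the right. Denote the result by $U_2<\dots<U_m<Y$ and its ground set by $\{2,\dots,r\}$. Put $U_1\coloneqq\{1\}$.

Let $h\coloneqq\lceil4r/\delta^2\rceil$ and $n\coloneqq r^h$. For $0\le t\le h$, let $\cI_t$ be the partition of $[n]$ into $r^t$ intervals of equal length. Independently of the sequence above, choose $t\in\{0,\dots,h-1\}$ uniformly and then $I\in\cI_t$ uniformly. Let $I_1<\dots<I_r$ be the members of $\cI_{t+1}$ inside $I$, and set
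\[
V_i\coloneqq\bigcup_{u\in U_i}I_u\quad(i\in[m]),\qquad Z\coloneqq\bigcup_{u\in Y}I_u.
\]
All probabilities involved are rational. Fix $g\colon[n]\to[0,1]$.

First let $i\ge2$. Since $V_1=I_1$ determines $I$, conditioning on $V_1,\dots,V_{i-1}$ is the same as conditioning on $I$ and $U_2,\dots,U_{i-1}$. The function $g'(u)\coloneqq g(I_u)$ is then fixed, and $g(V_i)-g(Z)=g'(U_i)-g'(Y)$. So \eqref{eq:alike} follows from the induction hypothesis.

Now let $i=1$, and let $\sigma_t\in[0,1]$ be the average of $g(J)^2$ over $J\in\cI_t$. As $g(I)$ is the average of $g(I_1),\dots,g(I_r)$,
\[
\bE\sum_{u=1}^r\bigl(g(I_u)-g(I)\bigr)^2=\bE\biggl[\sum_{u=1}^r g(I_u)^2-r\,g(I)^2\biggr]=\frac rh\sum_{t=0}^{h-1}(\sigma_{t+1}-\sigma_t)\le\frac rh.
\]
Both $g(V_1)$ and $g(Z)$ are averages of some of the numbers $g(I_u)$. So, by Cauchy--Schwarz,
\[
\bE\abs{g(V_1)-g(Z)}\le2\,\bE\max_u\abs{g(I_u)-g(I)}\le2\sqrt{r/h}\le\delta.\qedhere
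\]
\end{proof}

\section{Palette density versus weight}\label{sec:palette}

We now choose the representatives and use them to find palettes.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Suppose that $V(F)=[f]$. Define $k_1\coloneqq1$ and $k_{i+1}\coloneqq k_i2^{k_i}$, and set
\[
s\coloneqq\max\{2,\lceil4/\eps\rceil\},\qquad m\coloneqq sf2^{s^2},\qquad k\coloneqq k_m,\qquad\delta\coloneqq\frac1{s^2mk}.
\]
Take $n$ and $V_1<\dots<V_m<Z$ from Lemma~\ref{lem:intervals}. Generate a random pair by sampling these intervals, then a uniform $i\in[m]$, and then one uniform vertex from each of $V_i$ and $Z$. Let the weighting $w$ be the distribution of this pair. Fix an $F$-free graph $H$ on $[n]$, and note that, with densities taken in $H$,
\begin{equation}\label{eq:weight}
w(H)=\frac1m\sum_{i=1}^m\bE\,d(V_i,Z).
\end{equation}

Having sampled the intervals, we define partitions $\cP_1,\cP_2,\dots$ of $[n]$, starting from $\cP_1\coloneqq\{[n]\}$. For $i=1,\dots,m$ in turn, do the following.
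\begin{itemize}
\item For each class $P\in\cP_i$ that meets $V_i$, independently choose a uniformly random \emph{representative} in $P\cap V_i$. Let $R_i$ be the set of these representatives.
\item Obtain $\cP_{i+1}$ by splitting each class of $\cP_i$ according to the neighbourhoods of its vertices in $R_i$.
\end{itemize}
Since $\abs{R_i}\le\abs{\cP_i}$, induction gives $\abs{\cP_i}\le k_i\le k$ for all $i\in[m]$.

Finally, choose $z_1,\dots,z_s\in Z$ uniformly and independently. Let $x_{i,a}\in R_i$ be the representative of the class of $\cP_i$ containing $z_a$. If that class does not meet $V_i$, we say that $x_{i,a}$ is \emph{missing}. Let $D_i$ be the digraph on $[s]$ in which, for $a\ne b$, the arc $(a,b)$ is present when $x_{i,a}$ is not missing and $x_{i,a}z_b\in E(H)$. We compare two bounds on the expectation of
\[
X\coloneqq\frac1m\sum_{i=1}^m\frac{\abs{A(D_i)}}{s^2}\in[0,1].
\]

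\begin{claim}\label{claim:upper}
If no $x_{i,a}$ is missing, then $X\le\ppal(F)+1/s$.
\end{claim}

\begin{proof}[Proof of claim]
For $i<j$, the vertices $x_{j,b}$ and $z_b$ lie in the same class of $\cP_j$, so they have the same neighbours in $R_i$. Thus
\begin{equation}\label{eq:transfer}
i<j\ \text{ and }\ (a,b)\in A(D_i)\quad\Longrightarrow\quad x_{i,a}x_{j,b}\in E(H).
\end{equation}
Suppose that $D_{i_1}=\dots=D_{i_f}=D$ for some $i_1<\dots<i_f$. If a map $\psi$ embedded $F$ into $D$, then by \eqref{eq:transfer} the vertices $x_{i_1,\psi(1)}<\dots<x_{i_f,\psi(f)}$ would form a copy of $F$ in $H$. So every digraph $D$ occurring at least $f$ times among $D_1,\dots,D_m$ is a palette for $F$, and hence has $\abs{A(D)}/s^2\le\ppal(F)$. The remaining digraphs account for at most $f2^{s^2}=m/s$ indices $i$, and these contribute at most $1/s$ to $X$.
\end{proof}

\begin{claim}\label{claim:lower}
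For all $i\in[m]$ and distinct $a,b\in[s]$,
\[
\bP[x_{i,a}\text{ is missing}]\le k\delta\qquad\text{and}\qquad\bP[(a,b)\in A(D_i)]\ge\bE\,d(V_i,Z)-k\delta.
\]
\end{claim}

\begin{proof}[Proof of claim]
Put
\[
\Delta\coloneqq\sum_{P\in\cP_i}\,\abs[\bigg]{\frac{\abs{P\cap V_i}}{\abs{V_i}}-\frac{\abs{P\cap Z}}{\abs{Z}}}.
\]
The only intervals used in constructing $\cP_i$ are $V_1,\dots,V_{i-1}$. So, conditional on these, $\cP_i$ is independent of $(V_i,Z)$. We may therefore condition on $\cP_i$ as well and apply \eqref{eq:alike} to the indicator function of each of its at most $k$ classes. This gives $\bE\,\Delta\le k\delta$.

Now condition on all the intervals and on $\cP_i$. Then $z_a$, $z_b$, and the representatives in $R_i$ are independent, and each is uniform on the set from which it is drawn. The conditional probability that $x_{i,a}$ is missing is the sum of $\abs{P\cap Z}/\abs{Z}$ over the classes $P$ disjoint from $V_i$, which is at most $\Delta$. Summing instead over the classes $P$ that meet $V_i$, the conditional probability that $(a,b)\in A(D_i)$ is
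\[
\sum_P\frac{\abs{P\cap Z}}{\abs{Z}}\,d(P\cap V_i,Z)\ \ge\ \sum_P\frac{\abs{P\cap V_i}}{\abs{V_i}}\,d(P\cap V_i,Z)-\Delta\ =\ d(V_i,Z)-\Delta.
\]
Taking expectations proves both inequalities.
\end{proof}

By Claim~\ref{claim:lower}, the probability that some $x_{i,a}$ is missing is at most $ms\cdot k\delta=1/s$. So Claim~\ref{claim:upper} gives $\bE X\le\ppal(F)+2/s$. On the other hand, Claim~\ref{claim:lower} and \eqref{eq:weight} give
\[
\bE X\ge\frac{s(s-1)}{s^2}\bigl(w(H)-k\delta\bigr)\ge w(H)-\frac2s.
\]
Hence $w(H)\le\ppal(F)+4/s\le\ppal(F)+\eps$.
\end{proof}

\section{Uniformity versus palette density}\label{sec:uniform}

We finish by deducing Theorem~\ref{thm:uniform}, which played no part in the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Given $\eps>0$, take $n$ and $w$ from Theorem~\ref{thm:weighted}. Let $G$ be an $F$-free $(\alpha,\frac1{2n})$-interval-dense graph on $N\ge n$ vertices. Fix $n$ disjoint intervals of size $\lfloor N/n\rfloor\ge N/(2n)$ and independently pick a uniform vertex from each. These vertices induce an $F$-free graph $H$, which we view as a graph on $[n]$. Each pair is an edge of $H$ with probability at least $\alpha$, so $\alpha\le\bE\,w(H)\le\ppal(F)+\eps$. As $\eps$ was arbitrary, $\puni(F)\le\ppal(F)$.

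Conversely, let $\alpha<\ppal(F)$. Choose a palette $D$ and a rational probability vector $\boldsymbol{x}$ on $V(D)$ with $\lambda\coloneqq\sum_{(a,b)\in A(D)}x_ax_b>\alpha$. Colour the positive integers periodically so that each colour $a$ has frequency $x_a$. On $[N]$, join $u<v$ when their colours, in this order, form an arc of $D$. The resulting graph is $F$-free, and any intervals $I<J$ satisfy $e(I,J)=\lambda\abs{I}\abs{J}+O(N)$, where the implied constant depends only on the period. For each $\delta>0$, this graph is therefore $(\alpha,\delta)$-interval-dense once $N$ is large. Thus $\puni(F)\ge\ppal(F)$.
\end{proof}

\end{document}
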